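\documentclass[reqno,a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Linear widths of multivariate convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

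\begin{abstract}
We determine rates of linear approximation for convex functions on the
$d$-dimensional cube. For Lipschitz or bounded convex functions and
$2<p<\infty$, the Kolmogorov and the linear $n$-widths in $L_p$ both have the
order $n^{-3/(2d)}$ if $d\le2$, the order $n^{-1/2}\log n$ if $d=3$, and the
order $n^{-(p+1)/(p(d-1)+2)}$ if $d\ge4$. For Lipschitz convex functions the
limiting orders hold in the uniform norm, up to a factor $(\log n)^{1/(d-1)}$
if $d\ge3$. Hence linear measurements recover a convex function uniformly at a
polynomially faster rate than point values. We also show that the best linear
method based on $n$ point values has $L_p$-error of order $n^{-(1+1/p)/d}$, for
every $p$. The upper bounds for the widths come from compressing wavelet
coefficients along lines, and the lower bounds from the smoothing property of
the Radon transform. The same arguments give the widths of multivariate
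monotone functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A linear approximation method replaces a function $f$ on the cube
$\Omega=[0,1]^d$ by a sum
\begin{equation}
\label{eq:method}
Tf=\sum_{i=1}^n \ell_i(f)\,g_i,
\end{equation}
where the linear functionals $\ell_i$ and the functions $g_i$ are fixed in
advance. If $f$ is only known to belong to a class $\cF$, then the method is
judged by its largest $L_p$-error over this class. The least possible value of
this error is the \emph{linear width} $\lambda_n(\cF)_p$. If the coefficients
may depend on $f$ in an arbitrary way, we obtain the \emph{Kolmogorov width}
$d_n(\cF)_p$, and if they must be point values of $f$, the \emph{linear
sampling number} $\rho_n^\ell(\cF)_p$. We study the decay of these three
numbers for the classes
\begin{align*}
\cB&=\{f:\Omega\to[-1,1]:\ f\text{ is convex}\},\\
\cL&=\{f\in\cB:\ |f(x)-f(y)|\le|x-y|\text{ for all }x,y\in\Omega\}.
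\end{align*}

For balls in Sobolev spaces the theory of widths is classical; see
\cite{Pinkus}. An important discovery was that for $p>2$ splines and
polynomials can be far from optimal \citep{Kashin,Hollig,Gluskin}. The
derivative of a convex function of one variable is monotone, so that the case
$d=1$ is close to this theory. The Kolmogorov and linear widths of univariate
convex and higher order monotone functions were found by \cite{Konovalov}.

Less is known if $d\ge2$. The entropy numbers of $\cL$ have the order $n^{-2/d}$
\citep{Bronshtein,GS}, and \cite{KM} showed that the Kolmogorov widths in $L_1$
have this order too. The results of \cite{SX} on ridge functions give the
lower bound $n^{-3/(2d)}$ for the widths in $L_2$. Recently \cite{BCDDPS} made
a systematic study of the recovery of $\cL$ and $\cB$ from point values. They
found the optimal rates for nonlinear recovery up to logarithmic factors, and
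proved that $\rho_n^\ell(\cL)_p\lesssim n^{-(1+1/p)/d}$. Among the remaining
problems they note that this bound is known to be sharp only for
$p=1,2,\infty$, and that the Kolmogorov widths of $\cL$ and $\cB$ are not
completely known. For $p>2$ these works give
\begin{equation}
\label{eq:known}
n^{-3/(2d)}\lesssim d_n(\cL)_p\le\lambda_n(\cL)_p\le\rho_n^\ell(\cL)_p
\lesssim n^{-(1+1/p)/d}.
\end{equation}

The widths in the uniform norm also occur in learning theory. Their inverse
function, the \emph{approximate dimension}, counts the statistics of a
distribution that suffice to evaluate every convex Lipschitz loss to a given
accuracy $\e$. \cite{GORSS} showed that for $d=1$ it has the order $\e^{-2/3}$
up to logarithmic factors. In higher dimensions the bound $\e^{-d}$ is
available, which holds for all Lipschitz functions; see \cite{LRS}.

Our first aim is to close the gap in \eqref{eq:known} for the widths. We prove
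that, for $2<p<\infty$ and $\cF=\cL$ or $\cF=\cB$,
\begin{equation}
\label{eq:main}
d_n(\cF)_p\asymp\lambda_n(\cF)_p\asymp
\begin{cases}
n^{-3/(2d)},& d\le2,\\
n^{-1/2}\log n,& d=3,\\
n^{-(p+1)/(p(d-1)+2)},& d\ge4.
\end{cases}
\end{equation}
Thus dimension three is critical, and from there on neither of the outer bounds
in \eqref{eq:known} gives the order of the widths. Moreover, a nonlinear choice
of the coefficients in \eqref{eq:method} never improves the order. For $\cL$
the result extends to $p=\infty$, with a logarithmic gap if $d\ge3$.

Our second aim is to find the linear sampling numbers. We show that
$n^{-(1+1/p)/d}$ is their exact order for every $p$ and $d$. We do not
determine the widths in the range $1<p<2$.

The upper bound in \eqref{eq:main} rests on the following observation. A
tensor product wavelet has vanishing moments in some coordinate direction.
Along every row of dyadic cubes in that direction, the coefficients of a
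function in $\cL$ lie in a small $\ell_1$-ball. Each row can therefore be
compressed separately by a low-rank approximation of the identity matrix. Such
matrices are a classical tool \citep{Hollig,Gluskin}, as is the division of
the dimension $n$ over the resolution levels \citep{Maiorov}. For the lower
bound we use ridge functions, as did \cite{SX} in $L_2$. We pair them with
oscillating ridge functions, and bound the part of this pairing that an
$n$-dimensional space can capture by means of the Radon transform. This is a
duality argument in the manner of \cite{Gluskin}. In the critical dimension we
sum over scales, in analogy with the proof by \cite{Malykhin} that the
univariate class $W_1^1$ has widths of order $n^{-1/2}\log n$.

Section~\ref{sec:setup} gives the definitions and two assumptions on a function
class. Section~\ref{sec:general} derives an upper bound from the first
assumption and a lower bound from the second. We apply these to convex and
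monotone functions in Section~\ref{sec:convex}, and turn to point values in
Section~\ref{sec:sampling}. Section~\ref{sec:discussion} comments on what
remains open. The proofs for Sections~\ref{sec:convex} and~\ref{sec:sampling}
are in Section~\ref{sec:proofs}, and two appendices supply the facts on
wavelets and matrices.

\begin{nota}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on
$d$, $p$ and the constant $B$ of Section~\ref{sec:setup}, and $a\asymp b$ if
also $b\lesssim a$. Throughout $n\ge2$. The norm of $L_p=L_p(\Omega)$ is
$\|\cdot\|_p$, the inner product of $L_2$ is $\langle\cdot,\cdot\rangle$, and
$p'$ is the conjugate exponent of $p$. The Fourier transform is
$\hat u(\xi)=\int u(x)e^{-i\xi\cdot x}\,dx$. The unit sphere $\Sph$ carries the
surface measure, which is the counting measure if $d=1$.
\end{nota}

\section{Setup}
\label{sec:setup}

\subsubsection*{Widths}
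Let $\cF$ be a uniformly bounded class of measurable functions on $\Omega$.

\begin{definition}
For $1\le p\le\infty$, set
\begin{align*}
d_n(\cF)_p&=\inf_{V}\,\sup_{f\in\cF}\,\inf_{v\in V}\|f-v\|_p,\\
\lambda_n(\cF)_p&=\inf_{T}\,\sup_{f\in\cF}\|f-Tf\|_p,\\
\rho_n^\ell(\cF)_p&=\inf_{x_i,g_i}\,\sup_{f\in\cF}
\Bigl\|f-\sum_{i=1}^nf(x_i)g_i\Bigr\|_p.
\end{align*}
The infima are over the subspaces $V\subset L_p$ of dimension at most $n$, the
bounded operators $T$ on $L_p$ of rank at most $n$, and the points
$x_i\in\Omega$ and functions $g_i\in L_p$, respectively.
\end{definition}

Clearly $d_n(\cF)_p$ is the smallest of the three numbers.

\subsubsection*{Function classes}
Fix an order $r\in\{1,2\}$ and a constant $B\ge1$. The order $r=2$ corresponds
to convexity and $r=1$ to monotonicity. The first assumption limits the size of
the class.

\begin{assumption}[Variation along lines]
\label{ass:lines}
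Every $f\in\cF$ satisfies $|f|\le B$. If $g:[0,1]\to\RR$ is obtained from $f$
by fixing all variables but one, then $g^{(r-1)}$ has total variation at most
$B$. For $r=2$ this means that $g$ is an indefinite integral of a function $g'$
of total variation at most $B$.
\end{assumption}

The second assumption ensures that the class is large enough. For
$z=(\omega,b)\in\Sph\times\RR$ define the \emph{ridge function}
\[
a_z(x)=(\omega\cdot x-b)_+^{r-1},\qquad x\in\Omega,
\]
which for $r=1$ is the indicator of the set $\{\omega\cdot x>b\}$. Let $\Sigma$
be the set of $\omega\in\Sph$ with nonnegative coordinates, and let
$Z=\Sigma\times[-R,R]$, for $R=\sqrt d+1$. We write $dz=d\omega\,db$.

\begin{assumption}[Ridge functions]
\label{ass:ridge}
The function $a_z/B$ belongs to $\cF$, for every $z\in Z$.
\end{assumption}

\begin{example}[Lipschitz convex functions]
\label{ex:convex}
The class $\cL$ satisfies both assumptions with $r=2$ and $B=2R$. Indeed, the
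derivative of $f\in\cL$ along a line is nondecreasing with values in $[-1,1]$,
and for $z\in Z$ the function $a_z$ is convex, $1$-Lipschitz and bounded by
$2R$.
\end{example}

\begin{example}[Monotone functions]
\label{ex:monotone}
Let $\cM$ be the class of functions $f:\Omega\to[0,1]$ that are nondecreasing
in each variable. These functions are Lebesgue measurable, and $\cM$ satisfies
both assumptions with $r=1$ and $B=1$.
\end{example}

\section{General Result}
\label{sec:general}

In this section we exclude the pair $(r,p)=(1,\infty)$, and write
\[
\mu=r-1+\frac1p>0,\qquad \sigma=r-\frac{d+1}2.
\]
These numbers are related by
\begin{equation}
\label{eq:relation}
\sigma+\tfrac12\bigl(d-1+2/p\bigr)=\mu.
\end{equation}
For $2\le p\le\infty$ define
\begin{equation}
\label{eq:rate}
\e_n=
\begin{cases}
n^{-(2r-1)/(2d)},&\text{if }p=2\text{ or }\sigma>0,\\
n^{-1/2}\log n,&\text{if }p>2\text{ and }\sigma=0,\\
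n^{-\mu/(d-1+2/p)},&\text{if }p>2\text{ and }\sigma<0.
\end{cases}
\end{equation}

\begin{theorem}[Upper bound]
\label{thm:upper}
Let $\cF$ satisfy Assumption~\ref{ass:lines}, and let $2\le p\le\infty$. If
$p<\infty$ or $d\le2$, then $\lambda_n(\cF)_p\lesssim\e_n$. If $p=\infty$ and
$d\ge3$, then $\lambda_n(\cF)_\infty\lesssim\e_n(\log n)^{1/(d-1)}$.
\end{theorem}

\begin{proof}
The bounds change by at most a constant factor if $n$ is replaced by a fixed
multiple of $n$. It therefore suffices to construct operators of rank
$\lesssim n$. We use the projections $\Pi_j$ onto piecewise polynomials, their
differences $D_j=\Pi_{j+1}-\Pi_j$, and the ranges $W_j$ of the $D_j$, all
described in Appendix~\ref{app:wavelets}.

We first treat a single level $j\ge0$. Write $K=2^j$ and $h=2^{-j}$. The
wavelet coefficients of $D_jf$ are arranged in $\asymp K^{d-1}$ \emph{columns}
of length $K$. By Lemma~\ref{lem:column}, every column has $\ell_1$-norm
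$\lesssim h^{r-1}$ if $f\in\cF$. Given a $K\times K$ matrix $U$, let
$T_jf\in W_j$ be the function obtained from $D_jf$ by multiplying every column
of coefficients by $U$. Then $T_j$ is a bounded linear operator on $L_p$ of
rank $\lesssim K^{d-1}\operatorname{rank}U$. By \eqref{eq:synthesis},
\begin{equation}
\label{eq:level0}
\|D_jf-T_jf\|_p\lesssim h^{d/p}K^{(d-1)/p}h^{r-1}\|I-U\|_{1\to p}
=h^\mu\|I-U\|_{1\to p},
\end{equation}
where $\|\cdot\|_{1\to p}$ is the operator norm from $\ell_1^K$ to $\ell_p^K$.
The choice $U=0$ gives $\|D_jf\|_p\lesssim2^{-j\mu}$. Hence, for every
$1\le p\le\infty$,
\begin{equation}
\label{eq:jackson}
\|f-\Pi_jf\|_p\lesssim2^{-j\mu}.
\end{equation}

Now let a real number $N_j>0$ be given, and put $m_j=N_j2^{-j(d-1)}$. Take
$U=0$ if $m_j<1$, take $U=I$ if $m_j\ge K$, and otherwise take the matrix of
Lemma~\ref{lem:identity} with $m=\lfloor m_j\rfloor$. Then $T_j$ has rank
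$\lesssim N_j$, and in all three cases \eqref{eq:level0} yields
\begin{equation}
\label{eq:level}
\|D_jf-T_jf\|_p\lesssim h^{r-1}m_j^{-1/2}\Lambda_j
=2^{-j\sigma}N_j^{-1/2}\Lambda_j.
\end{equation}
Here $\Lambda_j=1$ if $p<\infty$, and
\[
\Lambda_j=\min\Bigl\{\sqrt{j+1},\,\frac{j+1}{\log(2+m_j)}\Bigr\}
\qquad\text{if }p=\infty.
\]
It remains to choose the numbers $N_j$. Let $j_0\ge0$ satisfy
$2^{j_0d}\asymp n$. If $p=2$, then $\Pi_{j_0}$ attains the rate $\e_n$, by
\eqref{eq:jackson}. Assume from now on that $p>2$.

\emph{The case $\sigma>0$.} For $j=j_0+i$ and $i\ge0$, take
$N_j=n2^{-\sigma i}$. The operator $T=\Pi_{j_0}+\sum_{j\ge j_0}T_j$ has
finitely many nonzero terms and rank $\lesssim n$. Because
$m_j\asymp2^j2^{-(d+\sigma)i}$, we have $j+1\lesssim\log(2+m_j)+i$, and so
$\Lambda_j\lesssim1+i$. By \eqref{eq:level},
\[
\|f-Tf\|_p\lesssim n^{-1/2}2^{-j_0\sigma}\sum_{i\ge0}(1+i)2^{-\sigma i/2}
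\lesssim n^{-1/2-\sigma/d}=\e_n.
\]

In the other two cases $d-1+2/p>0$. Let $\tilde n=n$ if $p<\infty$, and
$\tilde n=n/\log n$ if $p=\infty$. Choose $j_1\ge0$ with
$2^{j_1(d-1+2/p)}\asymp\tilde n$, and set $J=j_1+1\asymp\log n$. We use
$T=\Pi_0+\sum_{j=0}^{j_1}T_j$. By \eqref{eq:jackson} the levels above $j_1$
contribute $\lesssim2^{-j_1\mu}$ to the error, and by \eqref{eq:relation},
\begin{equation}
\label{eq:balance}
2^{-j_1\mu}\asymp2^{-j_1\sigma}\tilde n^{-1/2}\asymp\tilde n^{-\mu/(d-1+2/p)}.
\end{equation}

\emph{The case $\sigma<0$.} Take $N_j=n2^{\sigma(j_1-j)}$, so that
$\sum_{j\le j_1}N_j\lesssim n$. Since $\Lambda_j\lesssim(n/\tilde n)^{1/2}$,
the levels $j\le j_1$ contribute at most a multiple of
\[
\tilde n^{-1/2}2^{-j_1\sigma}\sum_{j\le j_1}2^{\sigma(j_1-j)/2}
\lesssim\tilde n^{-1/2}2^{-j_1\sigma}.
\]
The assertion follows from \eqref{eq:balance}.

\emph{The case $\sigma=0$.} The levels above $j_1$ contribute
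$\lesssim\tilde n^{-1/2}$, which is within the asserted bound. If $p<\infty$,
take $N_j=n/J$. As $D_jf-T_jf\in W_j$, Lemma~\ref{lem:square} and
\eqref{eq:level} give
\[
\Bigl\|\sum_{j\le j_1}(D_jf-T_jf)\Bigr\|_p\lesssim(J\cdot J/n)^{1/2}
\asymp n^{-1/2}\log n.
\]
If $p=\infty$, then $r=2$ and $d=3$. Write $i=J-j\in\{1,\dots,J\}$ and take
$N_j=nJ^{-1/3}i^{-2/3}$. These numbers sum to at most $3n$. Moreover
$N_j\ge n/J\asymp4^{j_1}$, whence $m_j\gtrsim4^i$ and $\Lambda_j\lesssim J/i$.
The sum of the bounds \eqref{eq:level} is at most a multiple of
\[
n^{-1/2}J^{7/6}\sum_{i=1}^Ji^{-2/3}\lesssim n^{-1/2}(\log n)^{3/2}.
\qedhere
\]
\end{proof}

The sign of $\sigma$ decides which level is responsible for the error. If
$\sigma>0$, it is the first level that has more than $n$ coefficients. If
$\sigma<0$, it is the much finer level $j_1$. If $\sigma=0$, all levels in
between contribute equally. The next theorem shows that ridge functions force
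each of these behaviours.

\begin{theorem}[Lower bound]
\label{thm:lower}
Let $\cF$ satisfy Assumption~\ref{ass:ridge}.
\begin{enumerate}
\item[(i)] If $2\le p\le\infty$, then $d_n(\cF)_p\gtrsim\e_n$.
\item[(ii)] Let $1\le p\le\infty$ and $M\ge1$. Every operator $T$ on $L_2$ of
rank at most $n$ and norm at most $M$ satisfies
$\sup_{f\in\cF}\|f-Tf\|_p\gtrsim(Mn)^{-\mu/d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a real function $\Theta\in C_c^\infty(-1,1)$ and $z=(\omega,b)\in Z$, define
\[
e_z(x)=\Theta^{(r)}(b-\omega\cdot x),\qquad\qquad
[\Theta]_\alpha=\sup_{t\ne0}|t|^\alpha|\hat\Theta(t)|.
\]
For $y\in\Omega$ the function $b\mapsto e_z(y)$ vanishes outside $[-R,R]$.
Taylor's formula therefore gives, for $x,y\in\Omega$,
\begin{equation}
\label{eq:taylor}
\int_{-R}^Ra_z(x)e_z(y)\,db=\Theta\bigl(\omega\cdot(x-y)\bigr).
\end{equation}
In particular $\int_Z\langle a_z,e_z\rangle\,dz=|\Sigma|\,\Theta(0)$.

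Extend functions $u\in L_2$ by zero. Plancherel's theorem in polar coordinates
reads
\begin{equation}
\label{eq:radon}
\int_{\Sph}\int_\RR|\hat u(t\omega)|^2|t|^{d-1}\,dt\,d\omega
=2(2\pi)^d\|u\|_2^2.
\end{equation}
This is the identity which expresses that the Radon transform gains $(d-1)/2$
derivatives \citep[see][]{Natterer}. We draw two conclusions from it. First,
the function $b\mapsto\int_\Omega u(x)\Theta^{(r)}(b-\omega\cdot x)\,dx$ has
Fourier transform $(it)^r\hat\Theta(t)\hat u(t\omega)$. As
$r-(d-1)/2=\sigma+1$, we obtain
\begin{equation}
\label{eq:bessel}
\int_Z\langle u,e_z\rangle^2\,dz\lesssim[\Theta]_{\sigma+1}^2\|u\|_2^2.
\end{equation}
Second, \eqref{eq:taylor} and Fourier inversion give, for real $u,v\in L_2$,
\[
\int_Z\langle a_z,u\rangle\langle v,e_z\rangle\,dz
=\frac1{2\pi}\int_\Sigma\int_\RR\hat\Theta(t)\,\overline{\hat u(t\omega)}\,
\hat v(t\omega)\,dt\,d\omega.
\]
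By the Cauchy--Schwarz inequality and \eqref{eq:radon}, this is in absolute
value $\lesssim[\Theta]_{1-d}\|u\|_2\|v\|_2$. An operator $T$ as in (ii) has a
singular value decomposition $T=\sum_{k\le n}s_k\langle\cdot,u_k\rangle v_k$,
with unit vectors $u_k,v_k$ and $0\le s_k\le M$. Hence, for a constant $C$,
\begin{equation}
\label{eq:trace}
\int_Z\langle a_z-Ta_z,e_z\rangle\,dz\ge|\Sigma|\,\Theta(0)-CMn[\Theta]_{1-d}.
\end{equation}

We now choose $\Theta$. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi^{(d)}(0)=1$,
and let $\theta=\psi^{(d)}$. Then $\hat\theta$ decays rapidly and
$|\hat\theta(t)|\lesssim|t|^d$, so that $[\theta]_\alpha<\infty$ for every
$\alpha\ge-d$. By scaling,
\begin{equation}
\label{eq:scaling}
[\theta(2^j\cdot)]_\alpha=2^{j(\alpha-1)}[\theta]_\alpha.
\end{equation}
Let $j_0$ be the least integer with $2^{j_0d}\ge C_0Mn$, for a large constant
$C_0\ge1$. For integers $l\ge k\ge j_0$ take
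\[
\Theta=\sum_{j=k}^l\theta(2^j\cdot).
\]
Then $\Theta(0)=l-k+1$, and $[\Theta]_{1-d}\lesssim2^{-j_0d}$ by
\eqref{eq:scaling}. If $C_0$ is large enough, then \eqref{eq:trace} becomes
\begin{equation}
\label{eq:correlation}
\int_Z\langle a_z-Ta_z,e_z\rangle\,dz\ge\tfrac12|\Sigma|(l-k+1).
\end{equation}
Some coordinate of $\omega$ is at least $d^{-1/2}$. Integrating over this
coordinate first, we find
\begin{equation}
\label{eq:dualnorm}
\|e_z\|_{p'}\lesssim\|\Theta^{(r)}\|_{L_{p'}(\RR)}
\lesssim\sum_{j=k}^l2^{j\mu}\lesssim2^{l\mu}.
\end{equation}

For $k=l=j_0$, H\"older's inequality together with \eqref{eq:correlation} and
\eqref{eq:dualnorm} gives
$\sup_{z\in Z}\|a_z-Ta_z\|_p\gtrsim2^{-j_0\mu}$. This proves (ii).

To prove (i), let $V\subset L_p\subset L_2$ have dimension at most $n$. Suppose
that for every $z\in Z$ there is $v_z\in V$ with $\|a_z-v_z\|_p\le\delta$. We
must show that $\delta\gtrsim\e_n$. Let $P$ be the orthogonal projection of
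$L_2$ onto $V$. Since $(I-P)v_z=0$ and $\|\cdot\|_2\le\|\cdot\|_p$,
\[
\langle a_z-Pa_z,e_z\rangle=\langle a_z-v_z,e_z-Pe_z\rangle
\le\delta\bigl(\|e_z\|_{p'}+\|Pe_z\|_2\bigr).
\]
Summing \eqref{eq:bessel} over an orthonormal basis of $V$ gives
$\int_Z\|Pe_z\|_2^2\,dz\lesssim n[\Theta]_{\sigma+1}^2$. We integrate the last
display over $Z$, and apply \eqref{eq:correlation} with $T=P$ and $M=1$. The
result is
\begin{equation}
\label{eq:key}
l-k+1\lesssim\delta\bigl(2^{l\mu}+\sqrt n\,[\Theta]_{\sigma+1}\bigr).
\end{equation}

If $k=l$, then $[\Theta]_{\sigma+1}\asymp2^{l\sigma}$, by \eqref{eq:scaling}.
For $k=l=j_0$ both terms in the bracket of \eqref{eq:key} are
$\lesssim n^{(2r-1)/(2d)}$, because $\mu\le r-1/2$. This settles the first line
of \eqref{eq:rate}.

In the other cases $0<d-1+2/p<d$. Let $j_1$ be the least integer with
$2^{j_1(d-1+2/p)}\ge C_0n$. Then $j_1\ge j_0$ and $j_1-j_0+1\asymp\log n$. By
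\eqref{eq:relation} we have $\sqrt n\,2^{j_1\sigma}\asymp2^{j_1\mu}$. If
$\sigma<0$, we take $k=l=j_1$ and find $\delta\gtrsim2^{-j_1\mu}\asymp\e_n$. If
$\sigma=0$, we take $k=j_0$ and $l=j_1$. Then $2^{l\mu}\asymp\sqrt n$, and
\[
[\Theta]_1\le\sup_{t\ne0}\sum_{j\in\mathbb Z}|2^{-j}t|\,|\hat\theta(2^{-j}t)|
\lesssim1.
\]
So \eqref{eq:key} gives $\log n\lesssim\delta\sqrt n$, as required.
\end{proof}

\begin{remark}
By (ii) and \eqref{eq:jackson}, the projections $\Pi_j$ are rate-optimal in
every $L_p$ among the methods that are uniformly bounded on $L_2$. For $p>2$
their rate $n^{-\mu/d}$ is slower than $\e_n$ by a power of $n$. Hence no
orthogonal projection attains the order of the widths in this range. In fact,
the $L_2$-norm of any operator that does so grows at least like a power of $n$.
\end{remark}

\section{Convex and Monotone Functions}
\label{sec:convex}

For $r=2$ the critical dimension is $d=3$. The class $\cB$ does not satisfy
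Assumption~\ref{ass:lines}, because its elements can be arbitrarily steep near
the boundary. For $p<\infty$ this does not affect the order of the widths.

\begin{theorem}[Convex functions]
\label{thm:convex}
Let $\cF=\cL$ or $\cF=\cB$. Then
$d_n(\cF)_2\asymp\lambda_n(\cF)_2\asymp n^{-3/(2d)}$, and \eqref{eq:main} holds
for $2<p<\infty$. In the uniform norm,
\begin{equation}
\label{eq:uniform}
\begin{aligned}
n^{-3/(2d)}&\lesssim d_n(\cL)_\infty\le\lambda_n(\cL)_\infty
\lesssim n^{-3/(2d)},&& d\le2,\\
n^{-1/2}\log n&\lesssim d_n(\cL)_\infty\le\lambda_n(\cL)_\infty
\lesssim n^{-1/2}(\log n)^{3/2},&& d=3,\\
n^{-1/(d-1)}&\lesssim d_n(\cL)_\infty\le\lambda_n(\cL)_\infty
\lesssim(n/\log n)^{-1/(d-1)},&& d\ge4.
\end{aligned}
\end{equation}
\end{theorem}

The cases $p=2$ and $d=1$ follow from the work cited in the introduction, and
are included for comparison. The proof is in Section~\ref{sec:proofs}.

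\begin{example}[Approximate dimension]
Let $D(\e)$ be the least dimension of a linear space that approximates every
$f\in\cL$ uniformly within $\e$. Inverting \eqref{eq:uniform}, we find that
$D(\e)\asymp\e^{-2d/3}$ for $d\le2$, as $\e\downarrow0$. For $d=3$ the
dimension lies between multiples of $\e^{-2}\log^2(1/\e)$ and
$\e^{-2}\log^3(1/\e)$, and for $d\ge4$ between multiples of $\e^{1-d}$ and
$\e^{1-d}\log(1/\e)$. The exponent is $\max(2d/3,d-1)$ in every dimension. This
extends the univariate result of \cite{GORSS}.
\end{example}

Because the upper bounds are attained by linear operators, they also solve a
recovery problem. Let
\[
c_n(\cL)=\inf_{N,\Psi}\,\sup_{f\in\cL}\|f-\Psi(Nf)\|_\infty,
\]
where $N:C(\Omega)\to\RR^n$ ranges over the linear maps and
$\Psi:\RR^n\to L_\infty$ over all maps. This is the error of the best, possibly
nonlinear, reconstruction from $n$ linear measurements.

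\begin{cor}[Recovery from linear measurements]
\label{cor:recovery}
The numbers $c_n(\cL)$ satisfy the lower and upper bounds in
\eqref{eq:uniform}.
\end{cor}

If the measurements are point values, then the best possible order is
$n^{-1/d}$ \citep{BCDDPS}, which is also the order for Lipschitz functions
without a shape constraint. Thus convexity improves the uniform rate for
general linear measurements, although it does not for point values. In the
plane the rate changes from $n^{-1/2}$ to $n^{-3/4}$.

For $r=1$ the critical dimension is $d=1$, which is the case studied by
\cite{Malykhin}. In higher dimensions Example~\ref{ex:monotone} and
Theorems~\ref{thm:upper} and~\ref{thm:lower} give the following result at once.

\begin{theorem}[Monotone functions]
For $d\ge2$ and $2\le p<\infty$,
\[
d_n(\cM)_p\asymp\lambda_n(\cM)_p\asymp n^{-1/(p(d-1)+2)}.
\]
\end{theorem}

\section{Point Samples}
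\label{sec:sampling}

For $p>2$ the widths are too small to yield a sharp lower bound for the linear
sampling numbers, and for $1<p<2$ their order is not known. A separate argument
covers all values of $p$. We express a bump function that vanishes at the
sample points as an integral of ridge functions. A linear method cannot detect
the bump, and so it must make a large error on some of the ridge functions.

\begin{theorem}[Linear sampling]
\label{thm:sampling}
For every $d\ge1$,
\begin{align*}
\rho_n^\ell(\cL)_p&\asymp n^{-(1+1/p)/d},\qquad1\le p\le\infty,\\
\rho_n^\ell(\cB)_p&\asymp n^{-(1+1/p)/d},\qquad1\le p<\infty.
\end{align*}
\end{theorem}

The upper bounds are due to \cite{BCDDPS}, as are the lower bounds for $d=1$
and for $p=1,2,\infty$. The theorem shows that interpolation on a tensor
product grid is always rate-optimal among linear sampling methods. Those
authors also showed that nonlinear sampling methods attain the rate
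$n^{-\min(2,1+d/p)/d}$, up to logarithmic factors. It follows that nonlinear
methods are better by a power of $n$ whenever $d\ge2$ and $1<p<\infty$. They
established this separation for $p=2$.

\section{Discussion and Comments}
\label{sec:discussion}

\subsubsection*{Embeddings in Smoothness Classes}
By \eqref{eq:jackson}, functions in $\cL$ have smoothness $3/2$ in $L_2$. If
$d\le2$, this exceeds $d/2$, and the upper bound for the Kolmogorov widths can
also be derived from the results of \cite{Kashin}. That route does not produce
a linear method. The operators of Theorem~\ref{thm:upper} use the additional
information that the variation is bounded on every single line parallel to an
axis. They use nothing else, and so they apply equally to Lipschitz functions
that are only convex in each variable separately.

\subsubsection*{The Logarithm in the Uniform Norm}
For $p=\infty$ and $d\ge3$ our bounds differ by the factor
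$(\log n)^{1/(d-1)}$. For $d\ge4$ it arises at the finest level, where a
$K\times K$ identity matrix is approximated entrywise within a small constant.
This requires a rank of order $\log K$ \citep{Alon}. We do not know whether the
factor can be removed by treating the columns jointly.

\subsubsection*{The Range $1<p<2$}
Here the result of \cite{KM} and \eqref{eq:jackson} give
\[
n^{-2/d}\lesssim d_n(\cL)_p\le\lambda_n(\cL)_p\lesssim n^{-(1+1/p)/d}.
\]
Our proof of Theorem~\ref{thm:lower}(i) uses the inclusion $L_p\subset L_2$,
and does not determine the order for $d\ge2$. By Theorems~\ref{thm:lower}(ii)
and~\ref{thm:sampling}, a linear method that improves on the upper bound can
neither be uniformly bounded on $L_2$ nor be based on $n$ point values.

\section{Proofs}
\label{sec:proofs}

The following lemma transfers upper bounds from $\cL$ to $\cB$. The dyadic
decomposition towards the boundary is of the kind used for entropy estimates by
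\cite{GS}.

\begin{lemma}
\label{lem:transfer}
Let $p<\infty$, and let $s_n$ denote either $\lambda_n$ or $\rho_n^\ell$.
Suppose that $s_n(\cL)_p\lesssim\eta_n=n^{-\alpha}(\log n)^\beta$, with
$0<\alpha\le2$ and $\beta\in\{0,1\}$. Then $s_n(\cB)_p\lesssim\eta_n$.
\end{lemma}

\begin{proof}
The intervals $[2^{-k-2},2^{-k-1}]$, for $k\ge0$, and their reflections in the
point $1/2$ cover $(0,1)$. The length of each of them is at most its distance
to $\{0,1\}$. The products $Q$ of $d$ such intervals tile $\Omega$ up to a null
set, and $\sum_Q|Q|^\gamma<\infty$ for every $\gamma>0$.

Let $A_Q$ be the coordinatewise affine map of $\Omega$ onto $Q$. For $f\in\cB$,
the function $f\circ A_Q$ is convex and bounded by $1$ on $[-1,2]^d$. It is
therefore $2$-Lipschitz on $\Omega$, so that $\frac12f\circ A_Q\in\cL$.

Put $\gamma=1/(4p)$ and $n_Q=\lfloor n|Q|^\gamma\rfloor$. Then
$\sum_Qn_Q\lesssim n$. If $n_Q\ge2$, approximate $f\circ A_Q$ by a nearly
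optimal linear method for $\cL$ with $n_Q$ terms. The error is
$\lesssim\eta_{n_Q}\lesssim|Q|^{-2\gamma}\eta_n$. If $n_Q<2$, approximate
$f\circ A_Q$ by zero. The error is then at most
$1\le4(n|Q|^\gamma)^{-2}\lesssim|Q|^{-2\gamma}\eta_n$. Together these define a
linear method of the required type with $\lesssim n$ terms. The $p$th power of
its error is at most a multiple of
\[
\sum_Q|Q|\,\bigl(|Q|^{-2\gamma}\eta_n\bigr)^p=\eta_n^p\sum_Q|Q|^{1/2}
\lesssim\eta_n^p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
By Example~\ref{ex:convex}, Theorems~\ref{thm:upper} and~\ref{thm:lower} apply
to $\cL$ with $r=2$. Then $\sigma=(3-d)/2$ and $\mu=1+1/p$, and \eqref{eq:rate}
gives the stated orders. The lower bounds carry over to $\cB\supset\cL$, and
the upper bounds for $p<\infty$ carry over by Lemma~\ref{lem:transfer}. \qed

\subsection{Proof of Corollary~\ref{cor:recovery}}
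Clearly $c_n(\cL)\le\lambda_n(\cL)_\infty$. We show that
$d_n(\cL)_\infty\le2c_n(\cL)$, by the usual Hahn--Banach argument
\citep[cf.][]{Bakhvalov}.

Suppose that $N$ and $\Psi$ have error at most $\delta$ on $\cL$. The set
$\mathcal U=\cL-\cL$ is convex and symmetric, and contains $\cL$. Let $X$ be
its linear span, normed by the Minkowski functional of $\mathcal U$. If
$f,g\in\cL$ and $Nf=Ng$, then $\|f-g\|_\infty\le2\delta$. Hence evaluation at a
point $x\in\Omega$ has norm at most $2\delta$ on $X\cap\ker N$. Extend it to a
functional $\ell_x$ on $X$ of the same norm. The functional
$u\mapsto u(x)-\ell_x(u)$ vanishes on $X\cap\ker N$, and so it has the form
$u\mapsto\alpha(x)\cdot Nu$, for some $\alpha(x)\in\RR^n$. Thus
\[
|f(x)-\alpha(x)\cdot Nf|\le2\delta,\qquad f\in\cL,\ x\in\Omega.
\]
Partition $\Omega$ into finitely many cubes of diameter at most $\eta$, and
replace $\alpha$ on each cube by its value at the centre. The coordinates of
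the resulting step function span a subspace of $L_\infty$ of dimension at most
$n$, which approximates every $f\in\cL$ within $2\delta+\eta$. Now let
$\eta\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{thm:sampling}}
For completeness we recall the upper bound. Let $I_i$ denote piecewise linear
interpolation in the $i$th variable on the uniform grid of mesh $h$. Then
\[
f-I_1\cdots I_df=\sum_{i=1}^dI_1\cdots I_{i-1}(f-I_if).
\]
Let $f\in\cL$, and consider a line in direction $i$. On each grid interval of
this line, $|f-I_if|$ is bounded by $h$ times the increase of the derivative of
$f$ over that interval. So the $L_p$-norm of $f-I_if$ on the line is at most
$2h^{1+1/p}$. The operator $I_1\cdots I_{i-1}$ forms convex combinations of the
restrictions to such lines. The total error is therefore at most
$2dh^{1+1/p}$. Lemma~\ref{lem:transfer} extends the bound to $\cB$.

It suffices to prove the lower bound for $\cL$. Let
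$Sf=\sum_{i=1}^nf(x_i)g_i$ have $L_p$-error at most $\delta$ on $\cL$, where we
fix finite versions of the $g_i$. We use the ridge functions $a_z$ with $r=2$,
now for all $z=(\omega,b)\in\Sph\times\RR$. Since $a_z/(R+|b|)\in\cL$,
\begin{equation}
\label{eq:ridgeerror}
\|a_z-Sa_z\|_p\le(R+|b|)\,\delta.
\end{equation}

We represent a bump function by Radon inversion, as is customary for ridge
functions \citep[see][]{OWSS}. Let $\Phi$ be a smooth radial function with
support in the open unit ball and $\Phi(0)=1$. Then
$\hat\Phi(t\omega)=\phi(t)$, for an even Schwartz function $\phi$. Fourier
inversion in polar coordinates gives
\[
\Phi(y)=\int_{\Sph}\Gamma(\omega\cdot y)\,d\omega,\qquad
\Gamma(s)=\frac1{2(2\pi)^d}\int_\RR|t|^{d-1}\phi(t)e^{ist}\,dt.
\]
The functions $\Gamma$ and $\Gamma'$ vanish at infinity. Because
$|t|^{d+1}\phi(t)$ has three integrable derivatives, we have
$|\Gamma''(s)|\lesssim(1+|s|)^{-3}$. It follows that
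$\Gamma(s)=\int_\RR(s-b)_+\Gamma''(b)\,db$. After a change of variables we
obtain, for $h>0$ and $x,y\in\Omega$, the absolutely convergent representation
\begin{equation}
\label{eq:bump}
\Phi\Bigl(\frac{y-x}h\Bigr)=\int_{\Sph\times\RR}a_z(y)k_z(x)\,dz,\qquad
k_z(x)=\frac1{h^2}\Gamma''\Bigl(\frac{b-\omega\cdot x}h\Bigr).
\end{equation}

Take $h=\frac12(2n)^{-1/d}$. The set $G$ of points of $\Omega$ at distance at
least $h$ from all $x_i$ has measure at least $1/2$. For $x\in G$ the left side
of \eqref{eq:bump} equals $1$ at $y=x$, and $0$ at every $y=x_i$. Hence
\[
1=\int_{\Sph\times\RR}(a_z-Sa_z)(x)\,k_z(x)\,dz,\qquad x\in G.
\]
We integrate over $G$, and use H\"older's inequality and \eqref{eq:ridgeerror},
to find
\[
\frac12\le\delta\int_{\Sph\times\RR}(R+|b|)\,\|k_z\|_{p'}\,dz.
\]
For $|b|\le2\sqrt d$ we have
$\|k_z\|_{p'}\lesssim h^{-2+1/p'}=h^{-1-1/p}$, as in \eqref{eq:dualnorm}. For
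$|b|>2\sqrt d$ we have $|b-\omega\cdot x|\ge|b|/2$ on $\Omega$, and so
$\|k_z\|_{p'}\lesssim h|b|^{-3}$. The integral is thus $\lesssim h^{-1-1/p}$,
and we conclude that $\delta\gtrsim h^{1+1/p}\asymp n^{-(1+1/p)/d}$. \qed

\appendix

\section{Piecewise Polynomial Wavelets}
\label{app:wavelets}

We use the wavelets of \cite{Alpert}, which for $r=1$ are the Haar functions.
Let $\Pi_j$ be the orthogonal projection of $L_2$ onto the functions that are
polynomials of degree less than $r$ in each variable on every dyadic cube of
side $2^{-j}$. It has rank $r^d2^{jd}$. By Lebesgue's differentiation theorem,
$\Pi_jf\to f$ almost everywhere. Let $W_j$ be the range of
$D_j=\Pi_{j+1}-\Pi_j$.

Choose an orthonormal basis $\varphi_1,\dots,\varphi_r$ of the polynomials of
degree less than $r$ on $[0,1]$. Complete it to an orthonormal basis
$\varphi_1,\dots,\varphi_{2r}$ of the functions that are such polynomials on
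both halves of $[0,1]$. The products
$w_\nu=\varphi_{\nu_1}\otimes\cdots\otimes\varphi_{\nu_d}$ with
$\max_i\nu_i>r$ form an orthonormal basis of $W_0$. For each of them fix a
direction $i(\nu)$ with $\nu_{i(\nu)}>r$.

For a dyadic cube $Q=x_Q+h\Omega$ of side $h=2^{-j}$, let
$w_{Q,\nu}(x)=w_\nu((x-x_Q)/h)$ on $Q$, and $w_{Q,\nu}=0$ elsewhere. Then
\[
D_jf=\sum_{Q,\nu}c_{Q,\nu}(f)\,w_{Q,\nu},\qquad
c_{Q,\nu}(f)=h^{-d}\int_Qf\,w_{Q,\nu}\,dx.
\]
The functions $w_{Q,\nu}$ are uniformly bounded, and at most $(2r)^d$ of them
are supported on the same cube. Hence, for all coefficients $b_{Q,\nu}$ and
$1\le p\le\infty$,
\begin{equation}
\label{eq:synthesis}
\Bigl\|\sum_{Q,\nu}b_{Q,\nu}w_{Q,\nu}\Bigr\|_p
\lesssim h^{d/p}\,\|(b_{Q,\nu})\|_{\ell_p}.
\end{equation}
A \emph{column} consists of the $2^j$ pairs $(Q,\nu)$ in which $\nu$ is fixed
and $Q$ runs through one row of cubes in the direction $i(\nu)$. The columns
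partition the index set of level $j$, and there are $\asymp2^{j(d-1)}$ of them.

\begin{lemma}
\label{lem:column}
If $\cF$ satisfies Assumption~\ref{ass:lines} and $f\in\cF$, then on every
column $\sum_Q|c_{Q,\nu}(f)|\lesssim h^{r-1}$.
\end{lemma}

\begin{proof}
We may assume that $i(\nu)=1$. The cubes in the column are then $I\times Q'$,
where $Q'$ is fixed and $I=[t_I,t_I+h]$ runs through the dyadic intervals of
length $h$. Fix $x'\in Q'$ and put $g(t)=f(t,x')$. Let $v_I$ be the variation
of $g^{(r-1)}$ on the interior of $I$, so that $\sum_Iv_I\le B$. On this
interior $g$ differs by at most $h^{r-1}v_I$ from its Taylor polynomial of
degree $r-1$ at the midpoint. Since $\varphi_{\nu_1}$ is orthogonal to
polynomials of this degree,
\[
\sum_I\Bigl|\int_Ig(t)\,\varphi_{\nu_1}\Bigl(\frac{t-t_I}h\Bigr)\,dt\Bigr|
\le h^r\sum_Iv_I\le Bh^r.
\]
The remaining factors of $w_{Q,\nu}$ are bounded. We integrate over $x'\in Q'$,
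a set of measure $h^{d-1}$, and multiply by $h^{-d}$.
\end{proof}

\begin{lemma}
\label{lem:square}
For $2\le p<\infty$ and finitely many functions $g_j\in W_j$,
\[
\Bigl\|\sum_jg_j\Bigr\|_p\lesssim\Bigl(\sum_j\|g_j\|_p^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $E_k$ be the conditional expectation given the dyadic cubes of side
$2^{-k}$. Then $E_jg_j=0$. On every cube of side $2^{-j-1}$ the function $g_j$
is a polynomial of bounded degree. The equivalence of norms on such polynomials
gives $\|g_j-E_{j+i}g_j\|_p\lesssim2^{-i}\|g_j\|_p$, for $i\ge0$. Thus
$g_j=\sum_{i\ge0}g_{j,i}$, where $g_{j,i}=(E_{j+i+1}-E_{j+i})g_j$ satisfies
$\|g_{j,i}\|_p\lesssim2^{-i}\|g_j\|_p$. For fixed $i$ the functions $g_{j,i}$
are martingale differences. By the square function inequality for martingales
\citep{Burkholder} and the triangle inequality in $L_{p/2}$,
\[
\Bigl\|\sum_jg_{j,i}\Bigr\|_p
\lesssim\Bigl\|\Bigl(\sum_jg_{j,i}^2\Bigr)^{1/2}\Bigr\|_p
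\lesssim2^{-i}\Bigl(\sum_j\|g_j\|_p^2\Bigr)^{1/2}.
\]
Summation over $i$ completes the proof.
\end{proof}

\section{Low-Rank Approximation of the Identity}
\label{app:identity}

The bounds in the next lemma are classical estimates for the linear widths of
the $\ell_1$-ball; see \cite{Hollig}, \cite{Gluskin} and \cite{Alon}. We
include a proof. Recall that $\|U\|_{1\to p}$ is the largest $\ell_p$-norm of
the image of a coordinate vector.

\begin{lemma}
\label{lem:identity}
For integers $1\le m<K$ and $2\le p\le\infty$, there is a real $K\times K$
matrix $U$ of rank at most $m$ such that
\begin{align*}
\|I-U\|_{1\to p}&\le\sqrt{6p}\,K^{1/p}m^{-1/2},&&\text{if }p<\infty,\\
\|I-U\|_{1\to\infty}&\lesssim m^{-1/2}
\min\Bigl\{\sqrt{\log2K},\,\frac{\log2K}{\log2m}\Bigr\},&&\text{if }p=\infty.
\end{align*}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_K$ be independent and uniformly distributed on
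$\{\pm m^{-1/2}\}^m$, and set $U_{kl}=u_k\cdot u_l$. This matrix has rank at
most $m$ and unit diagonal. Given $u_k$, the entries $U_{lk}$ with $l\ne k$ are
independent copies of the average $X$ of $m$ random signs. Khintchine's
inequality gives $\E|X|^q\le(q/m)^{q/2}$, for $q\ge2$. With
$\tau=(2p/m)^{p/2}$ we thus have $\E|X|^p\le\tau$ and $\E|X|^{2p}\le\tau^2$. By
Chebyshev's inequality,
\[
\Pr\Bigl(\sum_{l\ne k}|U_{lk}|^p>3K\tau\Bigr)\le\frac{K\tau^2}{(2K\tau)^2}
=\frac1{4K}.
\]
With positive probability none of these $K$ events occurs, which proves the
bound for $p<\infty$. The choice $p=\max(2,\log K)$ gives the first bound in
the minimum.

For the second bound in the minimum we can take $U=0$ if $m<4$. Otherwise
Bertrand's postulate provides a prime $q$ with $m/4<q\le m/2$. Let
$s=\lceil\log K/\log q\rceil$, so that $s\lesssim\log2K/\log2m$. It suffices to
achieve the bound $s/\sqrt q$. If $s\ge q$, we again take $U=0$. If $s<q$,
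choose $K\le q^s$ distinct polynomials $P_k$ over $\mathbb Z/q\mathbb Z$ of
degree at most $s$ and without constant term, and set
\[
U_{kl}=\frac1q\sum_{t=0}^{q-1}\cos\frac{2\pi(P_k(t)-P_l(t))}q.
\]
This matrix has unit diagonal and rank at most $2q\le m$. Weil's bound
\citep[Theorem~5.38]{LN} states that
$|\sum_te^{2\pi iP(t)/q}|\le(\deg P-1)\sqrt q$ whenever $1\le\deg P<q$. Hence
$|U_{kl}|\le s/\sqrt q$ for $k\ne l$.
\end{proof}

\end{document}
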